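\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Fragmentability and G\^ateaux smooth bumps and norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03; 46B26; 46G05}
\keywords{G\^ateaux smooth, bump function, fragmentable, LUR norm, adequate family}

\begin{abstract}
We show that a Banach space admits a Lipschitz, G\^ateaux smooth bump function if and only if its dual ball is fragmentable in the weak$^*$ topology. For spaces with an LUR norm, the same condition characterises the existence of an equivalent G\^ateaux smooth norm. As an application, we find a G\^ateaux smooth space with an unconditional basis which has no equivalent norm with strictly convex dual.
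\end{abstract}

\maketitle

\section{Introduction}

A norm on a real Banach space $X$ is {\em G\^ateaux smooth} if it is G\^ateaux differentiable at every non-zero point. A {\em bump} is a real function on $X$ whose support is bounded and non-empty. A G\^ateaux smooth norm gives rise to a Lipschitz, G\^ateaux smooth bump, and such a bump is the hypothesis of the G\^ateaux form of the smooth variational principle (cf \cite[Section I.2]{dgz}). It is therefore desirable to recognise the spaces which carry these functions.

The usual way to obtain a G\^ateaux smooth norm is to construct a strictly convex dual norm. This can be done if the dual ball $(B_{X^*},w^*)$ is descriptive \cite{raja} or, more generally, Gruenhage \cite{smith09}. For Asplund spaces, it can be done precisely when the dual ball has the property ($*$) of Orihuela, Smith and Troyanski \cite{ost,smith19}. A recent survey is \cite{smith24}. These conditions are not necessary for smoothness, as $C[0,\omega_1]$ shows (cf \cite[Theorem VII.5.2]{dgz}).

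The known necessary condition is weaker. A topological space is {\em fragmentable} if it carries a metric $d$ such that every non-empty subset has non-empty, relatively open subsets of arbitrarily small $d$-diameter. The next result grew out of the work of Preiss, Phelps and Namioka \cite{ppn}. Part (1) is due to Ribarska \cite{rib92} and part (2) to Fosgerau \cite{fos}; see also \cite[Chapter 5]{fabian}.

\begin{thm}\label{necessary}
The ball $(B_{X^*},w^*)$ is fragmentable if either
\begin{enumerate}
\item $X$ admits an equivalent G\^ateaux smooth norm, or
\item $X$ admits a Lipschitz, G\^ateaux smooth bump.
\end{enumerate}
\end{thm}

An example of Haydon \cite{hay90} shows that (1) cannot be reversed in general. To our knowledge, it has remained open whether (2) can be reversed, and whether (1) can be reversed in the class of weakly Lindel\"of determined (WLD) spaces, some of which are G\^ateaux smooth and some not \cite{am}.

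We answer both questions. Theorem \ref{bump} states that fragmentability of the dual ball is {\em equivalent} to the existence of a Lipschitz, G\^ateaux smooth bump. Recall that a norm is {\em locally uniformly rotund} (LUR) if $x_n \to x$ whenever
$$
2\norm{x}^2 + 2\norm{x_n}^2 - \norm{x+x_n}^2 \to 0.
$$
Theorem \ref{norms} states that if $X$ has an LUR norm, as every WLD space does after renorming, then fragmentability is equivalent to the existence of a G\^ateaux smooth norm. Moreover, the new norm can be chosen to be LUR as well. The classical method of combining these two properties, Asplund averaging, requires a strictly convex dual norm (cf \cite[Section II.4]{dgz}). For higher orders of smoothness in special classes of spaces, see H\'ajek and Proch\'azka \cite{hp}.

Our application to unconditional bases uses an idea of Smith and Troyanski \cite[Lemma 2.1]{st}. They take a monotone, semicontinuous function $\rho$ on a semilattice, and use the amount by which $\rho$ drops on passing to a smaller element to separate and isolate points. In this way, strict monotonicity does the work of strict convexity. There is a resemblance to this in Section \ref{smooth}, whose monotone functions are $H \mapsto \max_{a \in H} a(x)$, where $H$ is a compact set of affine functions. Their drops along a fragmenting chain isolate pieces of $X$ and supply the cut-off functions needed to glue the pieces together. In Section \ref{examples}, we run the argument of \cite{st} with a lexicographic order in place of $\real$. The gap between the two ranges yields a space with an unconditional basis which has a G\^ateaux smooth norm, but no norm with strictly convex dual. By contrast, for such spaces a Fr\'echet smooth norm always yields a norm with LUR dual (cf \cite[Theorem 1.1]{st}).

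Several other ingredients have precedents. Looking at the last member of a chain on which a maximum is attained is familiar from the selection theorems of Jayne and Rogers \cite{jr}, and from Haydon's construction of smooth bumps by Talagrand operators \cite{hay96,hay99}. Localising by the slices of an LUR norm is a theme of \cite{motv}. Our implicitly defined smooth maximum is modelled on the standard smooth norm of $c_0(\Gamma)$ (cf \cite[Section V.1]{dgz}).

\section{G\^ateaux smooth bumps and norms}\label{smooth}

Let $\Omega$ be the open unit ball of $X$. We identify $(f,c) \in B_{X^*} \times \real$ with the affine function $a = f + c$, and write $a' = f$. Give $B_{X^*} \times \real$ the product of the weak$^*$ and the usual topologies, and let $\mathscr{H}$ be the family of its non-empty compact subsets. For $H \in \mathscr{H}$, put $H' = \{a' : a \in H\}$ and
$$
\sigma_H(x) \;=\; \max_{a \in H} a(x), \qquad x \in \Omega.
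$$
The function $\sigma_H$ is bounded, convex and $1$-Lipschitz. Until the end of the proof of Proposition \ref{smoothing}, we assume that $(B_{X^*},w^*)$ is fragmented by a metric $d$.

The plan is to approximate $\sigma_H$ by a locally finite, smooth combination of functions of the same kind, in which almost all of the weight is carried by $d$-small subsets of $H$. We then repeat the procedure on each of these functions, and so on indefinitely. The first lemma provides the pieces.

\begin{lem}\label{pieces}
Let $H \in \mathscr{H}$ and $0 < \eta < 1$. Then there are a continuous function $w$ on $\Omega$ with $|w - \sigma_H| \leq \eta$, a set $I$ which is the disjoint union of sets $I_m$, $m \in \nat$, numbers $c_m > 0$ and, for each $i \in I$, sets $G_i, T_i \in \mathscr{H}$ and a $C^1$ function $\chi_i : \real^2 \to \real$, such that the following hold, where $h_i = \chi_i(\sigma_{G_i},\sigma_{T_i})$.
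\begin{enumerate}
\item[(a)] $G_i \subseteq H$, and the $d$-diameter of $G_i'$ is at most $\eta$;
\item[(b)] $|\partial_1\chi_i - 1| + |\partial_2\chi_i| \leq \eta$ on $\real^2$;
\item[(c)] $h_i \leq w$ for all $i$, and for each $x \in \Omega$ there is $i$ with $h_i(x) = w(x)$;
\item[(d)] for each $m$, the sets $\{h_i > w - c_m\}$, $i \in I_m$, form a locally finite family in $\Omega$.
\end{enumerate}
If the norm of $X$ is LUR, then we can take $\chi_i(s,t) = s + \eta t$ for all $i$.
\end{lem}

\begin{proof}
Write $u = \sigma_H$. We define a decreasing chain of compact sets, starting from $H_0 = H$ and taking intersections at limit ordinals. Suppose that $H_\alpha$ is non-empty. By fragmentability and regularity, there is an open set $V \subseteq B_{X^*}$ which meets $H_\alpha'$, such that $\overline{V} \cap H_\alpha'$ has $d$-diameter at most $\eta$. Set
$$
G_\alpha = \{a \in H_\alpha : a' \in \overline{V}\}
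\qquad\text{and}\qquad
H_{\alpha+1} = \{a \in H_\alpha : a' \notin V\}.
$$
We stop on reaching the empty set. Fix a constant function $a_*$ with $a_* \leq u - 1$ on $\Omega$, put $R_\alpha = H_{\alpha+1} \cup \{a_*\}$, and define the {\em drop}
$$
\Delta_\alpha \;=\; u - \sigma_{R_\alpha}.
$$
This function is non-negative and $2$-Lipschitz. For $k \in \nat$, let
\begin{align*}
D_{\alpha,k} &= \{x \in \Omega : \Delta_\alpha(x) \geq \tfrac{1}{k} \text{ and } \sigma_{G_\alpha}(x) = u(x)\},\\
O_{\alpha,k} &= \{x \in \Omega : \Delta_\alpha(x) > \tfrac{1}{2k} \text{ and } \sigma_{G_\alpha}(x) > u(x) - \tfrac{1}{4k}\}.
\end{align*}
We need three facts about these sets.

First, the $D_{\alpha,k}$ cover $\Omega$. Indeed, given $x$, the set $\{a \in H : a(x) = u(x)\}$ is compact and non-empty, so there is a last $\alpha$ for which it meets $H_\alpha$. For this $\alpha$ we have $\sigma_{G_\alpha}(x) = u(x)$ and $\Delta_\alpha(x) > 0$.

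Second, for fixed $k$, the family $(O_{\alpha,k})_\alpha$ is locally finite. Let $y \in O_{\alpha,k}$ and $z \in O_{\beta,k}$, where $\alpha < \beta$. As $G_\beta \subseteq R_\alpha$, we have
$$
\Delta_\alpha(z) \;\leq\; u(z) - \sigma_{G_\beta}(z) \;<\; \tfrac{1}{4k},
$$
while $\Delta_\alpha(y) > \frac{1}{2k}$. Hence $\norm{y-z} > \frac{1}{8k}$.

Third, if $x \in D_{\alpha,k}$, $y \in \Omega$ and $\norm{y-x} < \frac{1}{8k}$, then $y \in O_{\alpha,k}$. This holds because $\Delta_\alpha$ and $u - \sigma_{G_\alpha}$ are $2$-Lipschitz.

Now we treat the general case. Fix a $C^1$ function $\varphi$ which vanishes on $(-\infty,0]$ and satisfies $0 < \varphi' \leq 1$ on $(0,\infty)$. Take $w = u$, and let $I_k$ consist of the pairs $i = (\alpha,k)$. Set $G_i = G_\alpha$, $T_i = R_\alpha$,
$$
\chi_i(s,t) = s - \tfrac{\eta}{2}\,\varphi\big(t - s + \tfrac{1}{k}\big)
\qquad\text{and}\qquad
c_k = \min\big\{\tfrac{1}{4k},\, \tfrac{\eta}{2}\,\varphi(\tfrac{1}{2k})\big\}.
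$$
Properties (a) and (b) are clear. We have $h_i \leq \sigma_{G_\alpha} \leq u$, with equality on $D_{\alpha,k}$, which gives (c). Suppose that $h_i(y) > u(y) - c_k$. Then $\sigma_{G_\alpha}(y) > u(y) - \frac{1}{4k}$ and
$$
\varphi\big(\sigma_{R_\alpha}(y) - \sigma_{G_\alpha}(y) + \tfrac{1}{k}\big) \;<\; \varphi(\tfrac{1}{2k}).
$$
It follows that $\Delta_\alpha(y) \geq \sigma_{G_\alpha}(y) - \sigma_{R_\alpha}(y) > \frac{1}{2k}$. Thus $y \in O_{\alpha,k}$, and (d) holds.

Finally, suppose that the norm is LUR. Let $p(y) = \frac{1}{2}\norm{y}^2$ and $w = u + \eta p$. For $x \in \Omega$, choose $f_x \in X^*$ with $\norm{f_x} = \norm{x}$ and $f_x(x) = \norm{x}^2$, and put $a_x = f_x - p(x)$. Then $a_x \leq p$ and $a_x(x) = p(x)$, so
$$
p(y) - a_x(y) \;=\; p(x) + p(y) - 2a_x(\tfrac{x+y}{2})
\;\geq\; \tfrac{1}{4}\big(2\norm{x}^2 + 2\norm{y}^2 - \norm{x+y}^2\big).
$$
By the LUR property, $D_{\alpha,k}$ is the union over $l \in \nat$ of the sets
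$$
D_{\alpha,k,l} = \big\{x \in D_{\alpha,k} : p(y) - a_x(y) \geq \tfrac{1}{l} \text{ if } y \in \Omega \text{ and } \norm{y-x} \geq \tfrac{1}{8k}\big\}.
$$
Enumerate the pairs $(k,l)$ by $m \in \nat$. Let $I_m$ consist of the triples $i = (\alpha,k,l)$ for which $D_i$ is non-empty, and let $c_m = \eta/l$. Put $G_i = G_\alpha$ and $\chi_i(s,t) = s + \eta t$, and let $T_i$ be the closure of $\{a_x : x \in D_i\}$. Again (a) and (b) are clear. Also $h_i \leq w$, with equality on $D_i$, so (c) holds. If $h_i(y) > w(y) - \eta/l$, then $a_x(y) > p(y) - \frac{1}{l}$ for some $x \in D_i$. Hence $\norm{y-x} < \frac{1}{8k}$ and $y \in O_{\alpha,k}$. This proves (d).
\end{proof}

Next, we replace the maximum of the $h_i$ by a smooth one. It is essential that the result is still locally finite after the $h_i$ have been perturbed.

\begin{lem}\label{glue}
In the situation of Lemma \ref{pieces}, there are numbers $\delta_i \in (0,\eta/4]$, $i \in I$, with the following property. To every family $g = (g_i)_{i \in I}$ of functions on $\Omega$ satisfying $|g_i - h_i| \leq \delta_i$, we can assign a function $\Psi g$ on $\Omega$ in such a way that
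\begin{enumerate}
\item[I.] $w \leq \Psi g \leq w + \eta$;
\item[II.] $\Psi g(x) - \Psi\tilde{g}(y) \leq \sup_i \big(g_i(x) - \tilde{g}_i(y)\big)$ for any two such families $g,\tilde{g}$ and any $x,y \in \Omega$;
\item[III.] near each point, $\Psi g = \psi((g_i)_{i \in J})$, where $J \subseteq I$ is finite and $\psi$ is a $C^1$ function whose partial derivatives are non-negative and have sum $1$;
\item[IV.] $\Psi g$ is convex if every $g_i$ is convex.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta_i = \frac{1}{4}\min\{\eta,c_m,\frac{1}{m}\}$ for $i \in I_m$. Given a finite, non-empty set $J \subseteq I$ and $s \in \real^J$, let $\psi_J(s)$ be the unique $t \in \real$ for which
\begin{equation}\label{implicit}
\sum_{i \in J} \left(\frac{(s_i + 3\delta_i - t)^+}{\delta_i}\right)^2 \;=\; 1.
\end{equation}
The sum is a convex $C^1$ function of $(s,t)$, and its derivative in $t$ is negative wherever the sum is positive. Thus $\psi_J$ is $C^1$, by the implicit function theorem. It is convex, since its epigraph is the set on which the sum is at most $1$. It is increasing in each variable, and adding a constant to all the $s_i$ adds the same constant to $\psi_J(s)$. Consequently, its partial derivatives are non-negative with sum $1$, and
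\begin{equation}\label{monotone}
\psi_J(s) - \psi_J(\tilde{s}) \;\leq\; \max_{i \in J}\,(s_i - \tilde{s}_i).
\end{equation}

Fix $x_0 \in \Omega$. By (c), there are $j \in I$ and a neighbourhood $U$ of $x_0$ on which $h_j > w - \frac{1}{2}\delta_j$. Let $x \in U$ and $s_i = g_i(x)$. If $t \leq w(x) + \frac{1}{2}\delta_j$, then the $j$th term of (\ref{implicit}) exceeds $1$. If $t > w(x) + \frac{1}{2}\delta_j$ and the $i$th term is non-zero, where $i \in I_m$, then
$$
h_i(x) + 4\delta_i \;>\; w(x) + \tfrac{1}{2}\delta_j.
$$
This forces $8\delta_i > \delta_j$, which leaves finitely many possibilities for $m$, and it also gives $h_i(x) > w(x) - c_m$. By (d), after shrinking $U$, all such $i$ lie in a finite set $J_0 \ni j$ which depends on neither $x \in U$ nor $g$.

Therefore, for $x \in U$, the number $\psi_J((g_i(x))_{i \in J})$ is the same for all finite $J \supseteq J_0$, and it exceeds $w(x)$. We define $\Psi g(x)$ to be this eventual value. Some term of (\ref{implicit}) is non-zero, so $\Psi g(x) < h_i(x) + 4\delta_i \leq w(x) + \eta$ for some $i$. We have proved (I) and (III). For (II) and (IV), take one set $J$ which is large enough for each of the two or three points involved, and use (\ref{monotone}) and the convexity and monotonicity of $\psi_J$.
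\end{proof}

We come to the iteration.

\begin{prop}\label{smoothing}
Let $(B_{X^*},w^*)$ be fragmentable, $H \in \mathscr{H}$ and $\theta > 0$. Then there is a Lipschitz, G\^ateaux differentiable function $F$ on $\Omega$, with norm-to-weak$^*$ continuous derivative, such that $|F - \sigma_H| \leq \theta$. If the norm of $X$ is LUR, then $F$ can be chosen to be convex.
\end{prop}

\begin{proof}
We build a tree of height $\omega$, in which every node $\nu$ carries a set $H_\nu \in \mathscr{H}$ and a number $\eta_\nu > 0$. The root $o$ carries $H$ and $\eta_o = \frac{1}{4}\min\{\theta,1\}$. Given $\nu$, apply Lemmas \ref{pieces} and \ref{glue} to $H_\nu$ and $\eta_\nu$, using the last assertion of Lemma \ref{pieces} if the norm is LUR. Denote the resulting index set and operator by $I(\nu)$ and $\Psi_\nu$. For each $i \in I(\nu)$, give $\nu$ two immediate successors $\nu(i,1)$ and $\nu(i,2)$, carrying the sets $G_i$ and $T_i$ respectively, and both carrying the number $\delta_i/4 \leq \eta_\nu/16$. We call $\nu(i,1)$ a {\em principal} successor. If $|\nu|$ is the height of $\nu$, then $\eta_\nu \leq \frac{1}{4}16^{-|\nu|}$.

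For $v \in X$, put $\tau_\nu(v) = \max\{f(v) : f \in H_\nu'\}$. Let $\mathscr{M}$ be the set of all families $\mathbf{F} = (F_\nu)$ of functions on $\Omega$ such that, for all $\nu$ and all $x,y \in \Omega$,
\begin{gather}
|F_\nu(x) - \sigma_{H_\nu}(x)| \;\leq\; 2\eta_\nu, \label{close}\\
F_\nu(x) - F_\nu(y) \;\leq\; \tau_\nu(x-y) + 3\eta_\nu\norm{x-y}. \label{slopes}
\end{gather}
In the LUR case, we also require every $F_\nu$ to be convex. By (\ref{slopes}), each $F_\nu$ is $2$-Lipschitz. The set $\mathscr{M}$ contains $(\sigma_{H_\nu})$, and it is complete in the metric
$$
\sup_\nu\, 4^{|\nu|}\,\norm{F_\nu - \tilde{F}_\nu}_\infty,
$$
which is finite by (\ref{close}).

Given $\mathbf{F} \in \mathscr{M}$ and a node $\nu$, let
$$
g_i \;=\; \chi_i\big(F_{\nu(i,1)},F_{\nu(i,2)}\big), \qquad i \in I(\nu).
$$
Property (b) implies that
\begin{equation}\label{chi}
|\chi_i(s,t) - \chi_i(\tilde{s},\tilde{t}) - (s - \tilde{s})| \;\leq\; \eta_\nu\max\{|s-\tilde{s}|,|t-\tilde{t}|\}.
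\end{equation}
Hence $|g_i - h_i| \leq (1+\eta_\nu)\delta_i/2 \leq \delta_i$, and we may define $(\Lambda\mathbf{F})_\nu = \Psi_\nu g$. This function satisfies (\ref{close}), by (I). Since $G_i \subseteq H_\nu$, inequalities (\ref{slopes}) and (\ref{chi}) give
$$
g_i(x) - g_i(y) \;\leq\; \tau_\nu(x-y) + \big(\tfrac{3}{16}\eta_\nu + 2\eta_\nu\big)\norm{x-y},
$$
so it satisfies (\ref{slopes}), by (II). In the LUR case it is convex, by (IV). Thus $\Lambda$ maps $\mathscr{M}$ into itself. By (II) and (\ref{chi}), its Lipschitz constant is at most $\frac{1}{4}(1+\eta_o) < 1$. From now on, let $\mathbf{F}$ be the fixed point of $\Lambda$. We show that $F = F_o$ is the required function. Only the assertions about its derivative need proof.

Fix $x \in \Omega$ and $v \in B_X$. For a Lipschitz function $E$ on $\Omega$, let $\osc E$ be the difference between the upper and lower limits of
\begin{equation}\label{quotient}
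\frac{E(y+\lambda v) - E(y)}{\lambda} \qquad\text{as } y \to x \text{ and } \lambda \downarrow 0.
\end{equation}
If $E = \psi(E_1,\dots,E_n)$ near $x$, with $\psi$ of class $C^1$ and each $E_j$ Lipschitz, then the mean value theorem gives
$$
\osc E \;\leq\; \sum_{j=1}^n \big|\partial_j\psi(E_1(x),\dots,E_n(x))\big| \,\osc E_j.
$$
Write $q_\nu = \osc F_\nu$, so that $q_\nu \leq 4$. We apply the last inequality to $F_\nu = \Psi_\nu g$, using (III), and then to $g_i$, using (b). We find $i \in I(\nu)$ such that
$$
q_\nu \;\leq\; \osc g_i \;\leq\; q_{\nu(i,1)} + \eta_\nu\max\{q_{\nu(i,1)},q_{\nu(i,2)}\}.
$$
It follows that every node $\nu$ has
\begin{enumerate}
\item[(i)] an immediate successor $\mu$ with $q_\mu \geq q_\nu/(1+\eta_\nu)$, and
\item[(ii)] a principal successor $\mu$ with $q_\mu \geq q_\nu - 4\eta_\nu$.
\end{enumerate}

Suppose that $q_o > 0$. Choose $N$ so that $\sum_{n \geq N}16^{-n} < q_o/4$. As $\prod_{n \geq 0}(1 + \frac{1}{4}16^{-n}) < 2$, repeated use of (i) gives a node $\nu_N$ of height $N$ with $q_{\nu_N} \geq q_o/2$. Repeated use of (ii) then gives nodes $\nu_n$, $n > N$, each a principal successor of the one before, with $q_{\nu_n} \geq q_o/4$. By (a), the non-empty weak$^*$-compact sets $H'_{\nu_n}$ decrease, and their $d$-diameters tend to $0$. So their intersection is a single functional $f$ and, by compactness, $\tau_{\nu_n}(\pm v) \to \pm f(v)$. But now (\ref{slopes}) yields
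$$
q_{\nu_n} \;\leq\; \tau_{\nu_n}(v) + \tau_{\nu_n}(-v) + 6\eta_{\nu_n} \;\longrightarrow\; 0,
$$
which is a contradiction.

Thus, for $E = F$, the quotient (\ref{quotient}) has a limit $L(x,v)$ for all $x \in \Omega$ and $v \in B_X$, and hence for all $v \in X$. The function $L(x,\cdot)$ is positively homogeneous and bounded on $B_X$. Because the base point $y$ is allowed to vary in (\ref{quotient}), $L$ is additive in $v$ and continuous in $x$. Therefore $L(x,\cdot)$ is the G\^ateaux derivative of $F$ at $x$, and it is norm-to-weak$^*$ continuous.
\end{proof}

We can now give the two characterisations.

\begin{thm}\label{bump}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $(B_{X^*},w^*)$ is fragmentable;
\item $X$ admits a Lipschitz, G\^ateaux smooth bump whose derivative is norm-to-weak$^*$ continuous;
\item $X$ admits a Lipschitz, G\^ateaux smooth bump.
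\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (3) is trivial, and (3) $\Rightarrow$ (1) is Theorem \ref{necessary}, part (2). Assume (1). Proposition \ref{smoothing}, with $H = B_{X^*} \times \{0\}$, gives a function $F$ such that $|F(x) - \norm{x}| \leq \frac{1}{8}$ on $\Omega$. Take a $C^1$ function $\beta$ on $\real$ which equals $1$ on $(-\infty,\frac{1}{8}]$ and $0$ on $[\frac{1}{2},\infty)$. Then $\beta \circ F$ equals $1$ at the origin, and vanishes where $\norm{x} \geq \frac{5}{8}$. Its extension by zero to $X$ satisfies (2).
\end{proof}

\begin{thm}\label{norms}
If $X$ admits an equivalent LUR norm, then the following are equivalent.
\begin{enumerate}
\item $(B_{X^*},w^*)$ is fragmentable;
\item $X$ admits a Lipschitz, G\^ateaux smooth bump;
\item $X$ admits an equivalent G\^ateaux smooth norm;
\item every equivalent norm on $X$ can be approximated, uniformly on bounded sets, by equivalent norms which are both G\^ateaux smooth and LUR.
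\end{enumerate}
\end{thm}

\begin{proof}
In view of Theorems \ref{necessary} and \ref{bump}, it is enough to prove (1) $\Rightarrow$ (4). Condition (1) is unaffected by renorming, so we assume that $\norm{\cdot}$ is LUR.

Let $N$ be an equivalent norm. After scaling, $N \leq \norm{\cdot}$, and then $N = \sigma_H$ on $\Omega$, where $H$ is the product of the dual ball of $N$ with $\{0\}$. Choose $r > 0$ such that $\{N \leq 2r\} \subseteq \Omega$, and let $0 < \varepsilon < \frac{1}{2}$. By Proposition \ref{smoothing}, there is a convex, Lipschitz, G\^ateaux differentiable function $F$ with $|F - N| \leq \varepsilon r$ on $\Omega$. Replacing $F$ by its even part, we may assume that it is even. The set $C = \{x \in \Omega : F(x) \leq r\}$ satisfies
$$
\{N \leq (1-\varepsilon)r\} \;\subseteq\; C \;\subseteq\; \{N \leq (1+\varepsilon)r\},
$$
and is closed, convex and symmetric. Thus $r^{-1}C$ is the unit ball of a norm lying between $(1+\varepsilon)^{-1}N$ and $(1-\varepsilon)^{-1}N$.

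Let $x$ be a boundary point of $C$. Then $F(x) = r > F(0)$, so $F'(x) \neq 0$. Suppose that $f \in X^*$ attains its maximum over $C$ at $x$. If $F'(x)(v) < 0$, then $x + \lambda v \in C$ for small $\lambda > 0$, whence $f(v) \leq 0$. So $f$ is a non-negative multiple of $F'(x)$. Therefore $C$ has only one supporting hyperplane at $x$, and the new norm is G\^ateaux smooth.

We finish with a standard summation. By the above, there are G\^ateaux smooth norms $N_0$, as close to $N$ as we please, and $N_n$, $n \geq 1$, with $|N_n - \norm{\cdot}| \leq 2^{-n}\norm{\cdot}$. For $\varepsilon > 0$, define a norm $P$ by
$$
P^2 \;=\; N_0^2 + \varepsilon\sum_{n=1}^\infty 2^{-n}N_n^2.
$$
The series of derivatives converges uniformly on bounded sets, so $P$ is G\^ateaux smooth. It is close to $N_0$ if $\varepsilon$ is small. Suppose that
$$
2P(x)^2 + 2P(x_j)^2 - P(x+x_j)^2 \;\to\; 0.
$$
Then $(x_j)$ is bounded and, by convexity, the same relation holds for each $N_n$. As $N_n \to \norm{\cdot}$ uniformly on bounded sets, it holds for $\norm{\cdot}$ too. Hence $x_j \to x$, and $P$ is LUR.
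\end{proof}

\begin{rem}
If $T : X \to Y$ is a bounded operator with dense range, then $T^*$ embeds $(B_{Y^*},w^*)$ in a multiple of $(B_{X^*},w^*)$. So by Theorem \ref{bump}, if $X$ has a Lipschitz, G\^ateaux smooth bump then so does $Y$. In particular, this property passes to quotients. If $Y$ has an LUR norm as well, then it admits an equivalent G\^ateaux smooth norm.
\end{rem}

\begin{rem}
The LUR hypothesis cannot be removed from Theorem \ref{norms}. Haydon's space \cite{hay90} is Asplund, so its dual ball is fragmentable, yet it has no equivalent G\^ateaux smooth norm. We do not obtain a characterisation of G\^ateaux smooth renormability for arbitrary spaces.
\end{rem}

\section{Examples}\label{examples}

We begin with spaces of continuous functions. A compact space is {\em Valdivia} if it embeds in some $\real^\Gamma$ in such a way that its countably supported elements are dense in it. Every Corson compact is Valdivia.

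\begin{cor}\label{ck}
A compact space $K$ is fragmentable if and only if $C(K)$ admits a Lipschitz, G\^ateaux smooth bump. A Valdivia compact $K$ is fragmentable if and only if $C(K)$ admits an equivalent G\^ateaux smooth norm.
\end{cor}

\begin{proof}
The space $K$ embeds in $(B_{C(K)^*},w^*)$, and this ball is fragmentable whenever $K$ is \cite[Theorem 3.1]{rib87}. If $K$ is Valdivia, then $C(K)$ admits an equivalent LUR norm (cf \cite[Section VII.1]{dgz}). Now apply Theorems \ref{bump} and \ref{norms}.
\end{proof}

A family $\mathscr{A}$ of subsets of $\Gamma$ is {\em adequate} if it contains the singletons, and a set belongs to $\mathscr{A}$ exactly when all of its finite subsets do. We identify $\mathscr{A}$ with the compact set $K_{\mathscr{A}} \subseteq \{0,1\}^\Gamma$ of its indicator functions. The finite members are dense, so $K_{\mathscr{A}}$ is Valdivia. Let $h_{\mathscr{A}}$ be the completion of the finitely supported vectors under the norm $\sup_{A \in \mathscr{A}}\sum_{\gamma \in A}|x_\gamma|$. The unit vectors form a $1$-unconditional basis of $h_{\mathscr{A}}$, and sending $x$ to the function $A \mapsto \sum_{\gamma \in A}x_\gamma$ embeds $h_{\mathscr{A}}$ isomorphically in $C(K_{\mathscr{A}})$. We need the following part of a result of Smith and Troyanski.

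\begin{thm}[{\cite[Theorem 2.5]{st}}]\label{stthm}
The space $h_{\mathscr{A}}$ admits an equivalent norm with strictly convex dual if and only if there is a lower semicontinuous map $\rho : K_{\mathscr{A}} \to [0,1]$ which is strictly increasing with respect to inclusion.
\end{thm}

For G\^ateaux smoothness, a much larger range is allowed. Given an ordinal $\kappa$, we order $\kappa^\nat$ and $\kappa^n$ lexicographically, and write $s|n$ for the first $n$ terms of $s \in \kappa^\nat$. Since we shall be taking minima, it is convenient to use decreasing maps. The proof below follows that of \cite[Lemma 2.1 (I)]{st}.

\begin{prop}\label{lex}
Let $\mathscr{A}$ be adequate, and suppose that $\rho : \mathscr{A} \to \kappa^\nat$ satisfies
\begin{enumerate}
\item $\rho(A) < \rho(B)$ whenever $B \subsetneq A$;
\item given $A \in \mathscr{A}$ and $n \in \nat$, there is a finite set $E \subseteq A$ such that $\rho(E)|n = \rho(A)|n$.
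\end{enumerate}
Then $K_{\mathscr{A}}$ is fragmentable, and $h_{\mathscr{A}}$ admits an equivalent G\^ateaux smooth norm.
\end{prop}

\begin{proof}
Put $d(B,C) = 2^{-n}$ if $n$ is the first place at which the three sequences $\rho(B)$, $\rho(C)$ and $\rho(B \cap C)$ fail to agree, and $d(B,C) = 0$ if there is no such place. By (1), $d(B,C) = 0$ implies $B = B \cap C = C$. By \cite[Remark 1.10]{rib87}, any non-negative function with this property may be used instead of a metric to verify fragmentability.

Let $\mathscr{E} \subseteq \mathscr{A}$ be non-empty, and let $n \in \nat$. As $\kappa^n$ is well ordered, we can choose $A \in \mathscr{E}$ with $\rho(A)|n$ least. Take $E$ as in (2). The members of $\mathscr{E}$ which contain $E$ form a non-empty, relatively open set. If $B$ and $C$ are two of them, then
$$
\rho(A)|n \;\leq\; \rho(B)|n \;\leq\; \rho(B \cap C)|n \;\leq\; \rho(E)|n \;=\; \rho(A)|n,
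$$
and likewise for $C$. Hence $d(B,C) < 2^{-n}$, and $K_{\mathscr{A}}$ is fragmentable. Corollary \ref{ck} gives a G\^ateaux smooth norm on $C(K_{\mathscr{A}})$, which we restrict to $h_{\mathscr{A}}$.
\end{proof}

Our last example is a variant of a family of Argyros and Mercourakis \cite{am}, which does satisfy the condition of Theorem \ref{stthm} \cite[Example 3.4]{st}. In their family, a function $\Phi(\gamma,\delta)$ bounds the number of all the elements of a set up to $\delta$. We count only the elements from $\gamma$ onwards.

\begin{example}\label{separation}
For each $\delta < \omega_1$, fix an injection $\gamma \mapsto \Phi(\gamma,\delta)$ of $\delta$ into $\nat$. Let $\mathscr{A}$ consist of the sets $A \subseteq \omega_1$ such that
$$
\card\big(A \cap [\gamma,\delta)\big) \;\leq\; \Phi(\gamma,\delta) \qquad\text{whenever } \gamma,\delta \in A \text{ and } \gamma < \delta.
$$
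This family is adequate. The space $h_{\mathscr{A}}$ admits an equivalent G\^ateaux smooth norm, but no equivalent norm with strictly convex dual.
\end{example}

\begin{proof}
Taking $\gamma = \min A$, we see that each element of $A \in \mathscr{A}$ has finitely many predecessors in $A$. So $A$ has order type at most $\omega$. Its increasing enumeration, continued with the value $\omega_1$ if $A$ is finite, is an element of $(\omega_1+1)^\nat$. This assignment satisfies (1) and (2) of Proposition \ref{lex}, and the first assertion follows.

For the second, suppose that $\rho$ is as in Theorem \ref{stthm}. The numbers
$$
M(\beta) \;=\; \sup\{\rho(A) : A \in \mathscr{A},\ A \neq \varnothing,\ \min A \geq \beta\}, \qquad \beta < \omega_1,
$$
are non-increasing in $\beta$, so they have a constant value $M$ from some $\beta_0$ onwards. By lower semicontinuity, each supremum may be taken over finite sets. Hence, for each $n \geq 0$, there is an uncountable family $\mathscr{B}_n \subseteq \mathscr{A}$ of pairwise disjoint, non-empty finite subsets of $[\beta_0,\omega_1)$ on which $\rho > M - 2^{-n}$. We may assume that all members of $\mathscr{B}_n$ have the same cardinality $k_n$. Write $E \prec_n G$ to mean that $\max E < \min G$ and
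$$
\Phi(\gamma,\delta) \;\geq\; k_0 + \dots + k_n \qquad\text{for all } \gamma \in E \text{ and } \delta \in G.
$$

We choose $E_n \in \mathscr{B}_n$ with $E_m \prec_n E_n$ whenever $m < n$, by a standard unboundedness argument (cf \cite{tod}). Fix $n \geq 1$. We claim that there are only finitely many $E \in \mathscr{B}_0$ for which $\{G \in \mathscr{B}_n : E \prec_n G\}$ is countable. Otherwise, take distinct such sets $E^1,E^2,\dots$. There is $G \in \mathscr{B}_n$ which lies above all of them and satisfies $E^j \prec_n G$ for no $j$. By injectivity, only finitely many $\gamma < \min G$ have $\Phi(\gamma,\delta) < k_0 + \dots + k_n$ for some $\delta \in G$. Some $E^j$ avoids these $\gamma$, so $E^j \prec_n G$, which is a contradiction.

By the claim, we can pick $E_0 \in \mathscr{B}_0$ such that $\{G \in \mathscr{B}_n : E_0 \prec_n G\}$ is uncountable for every $n \geq 1$. Replace each $\mathscr{B}_n$, $n \geq 1$, by this subfamily, pick $E_1 \in \mathscr{B}_1$ in the same way, and continue.

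Let $A = \bigcup_{n \geq 0}E_n$, and take $\gamma < \delta$ in $A$. If both lie in $E_n$, then $A \cap [\gamma,\delta) = E_n \cap [\gamma,\delta)$. If $\gamma \in E_m$ and $\delta \in E_n$ with $m < n$, then
$$
\card\big(A \cap [\gamma,\delta)\big) \;\leq\; k_0 + \dots + k_n \;\leq\; \Phi(\gamma,\delta).
$$
Thus $A \in \mathscr{A}$. Since $\min A \geq \beta_0$, we obtain
$$
M \;\leq\; \sup_{n \geq 1}\rho(E_n) \;\leq\; \rho(A \setminus E_0) \;<\; \rho(A) \;\leq\; M,
$$
which is absurd.
\end{proof}

Thus the Fr\'echet smooth result for unconditional bases recalled in the introduction has no G\^ateaux counterpart. The example also shows that Theorem \ref{norms} produces smooth norms on spaces which are beyond the reach of every method that passes through a strictly convex dual norm.

\end{document}
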